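\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}

\title{\bf Globally linked pairs in $\ell_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph are globally linked in a normed space if, for almost every placement of the graph, the edge lengths determine the distance between them. Jord\'an and Tanigawa recently characterized these pairs in the Euclidean plane by flexing equivalent realizations.

We adapt their method to solve the problem in $\ell_p^d$ for every dimension $d\geq 2$ and every irrational $p>1$, and in the $\ell_p$-plane for every even $p\geq 4$. In these spaces a non-adjacent pair is globally linked if and only if it lies in a 2-connected subgraph that has $d$ edge-disjoint spanning trees after the deletion of any edge. We obtain a polynomial time algorithm for listing the globally linked pairs and a description of the uniquely localizable vertices of an anchored network.
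\end{abstract}

\section{Introduction}

Let $d\geq 2$ and $1<p<\infty$. We write $\ell_p^d$ for $\R^d$ with the norm $\|\xi\|=(\sum_k|\xi_k|^p)^{1/p}$. A \emph{realization} of a simple graph $G=(V,E)$ is a map $x:V\to\R^d$, and $(G,x)$ is a \emph{framework}. Realizations $x$ and $y$ are \emph{equivalent} if $\|x(a)-x(b)\|=\|y(a)-y(b)\|$ for all $ab\in E$. The framework $(G,x)$ is \emph{globally rigid} if every equivalent realization is the image of $x$ under an isometry. For $p\neq 2$ the isometries are generated by the translations and the signed permutations of the coordinates.

Even when a framework is not globally rigid, its edge lengths may determine some further distances. Following Jackson, Jord\'an and Szabadka \cite{JJS}, we call $\{u,v\}$ \emph{globally linked in $(G,x)$} if $\|y(u)-y(v)\|=\|x(u)-x(v)\|$ for every $y$ equivalent to $x$. The pair is \emph{globally linked in $G$} if this holds for almost every $x$. For the Euclidean plane, a characterization was conjectured in \cite{JJS} and proved twenty years later by Jord\'an and Tanigawa.

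\begin{theorem}\cite{JT}\label{thm:JT}
A non-adjacent pair $\{u,v\}$ is globally linked in $G$ in $\ell_2^2$ if and only if $G$ has a subgraph that contains three internally disjoint $u$-$v$ paths and whose $2$-dimensional rigidity matroid is connected.
\end{theorem}

They also settled the Euclidean problem in all dimensions for the special class of body-bar graphs.

We consider the same question for $p\neq 2$. A multigraph is \emph{$d$-tree-connected} if it has $d$ edge-disjoint spanning trees. It is \emph{highly $d$-tree-connected} if it has this property and keeps it after the deletion of any edge. Kitson and Power \cite{KP} showed that 2-tree-connectivity characterizes local rigidity in $\ell_p^2$ and conjectured the analogue for all $d$; see \cite{DKN} for partial results. Dewar, Hewetson and Nixon \cite{DHN} determined which graphs have an open set of globally rigid realizations in an analytic normed plane. Sugiyama and Tanigawa \cite{ST} then proved that global rigidity in $\ell_p^2$ is a generic property when $p$ is even. Together these results give the following.

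\begin{theorem}\cite{DHN,ST}\label{thm:ST}
Let $p\geq 4$ be even, let $G$ have at least three vertices, and let $x$ be a realization in $\ell_p^2$ with algebraically independent coordinates. Then $(G,x)$ is globally rigid if and only if $G$ is 2-connected and highly 2-tree-connected.
\end{theorem}

Sugiyama and Tanigawa point to global linkedness as a finer property whose study their result makes accessible. We know of no earlier characterization of globally linked pairs in any non-Euclidean normed space. Call $(p,d)$ \emph{admissible} if $p>1$ is irrational and $d\geq 2$ is arbitrary, or if $p\geq 4$ is an even integer and $d=2$. Our main result applies to all graphs and, for almost every exponent, to all dimensions.

\begin{theorem}\label{thm:MAIN}
Let $(p,d)$ be admissible, let $G=(V,E)$ be a graph, and let $u,v\in V$ be distinct. The following are equivalent in $\ell_p^d$:\\
(a) $\{u,v\}$ is globally linked in $G$,\\
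(b) $\{u,v\}$ is globally linked in $(G,x)$ for a dense set of realizations $x$,\\
(c) $uv\in E$, or some 2-connected highly $d$-tree-connected subgraph of $G$ contains $u$ and $v$.
\end{theorem}

The implication (a)$\to$(b) is trivial. For even $p$, (c)$\to$(a) follows from Theorem~\ref{thm:ST}, and for irrational $p$ we prove it by the stress method of \cite{ST}. The subject of this paper is (b)$\to$(c).

This implication does not follow from a characterization of global rigidity. Nor does it follow from Hendrickson's argument \cite{H}, which treats all generic frameworks alike, because global linkedness is not a generic property. To see this, take a $d$-tree-connected graph $H$ with a pair $\{u,v\}$ that violates (c), and add a path $uwv$ through a new vertex $w$. Then (c) still fails. However, a generic realization of $H$ allows only finitely many values of the $uv$ distance, and placing $w$ close to $u$ excludes all but one of them (compare \cite{JJS,JV}). Thus the rest of a graph can hide an ambiguity of a subgraph, and we have to find realizations in which it does not.

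The idea that we take from \cite[Section 4]{JT} is to start from two equivalent realizations of a subgraph, extend both in the same way, and then flex the second until a missing non-redundant edge has the correct length. In \cite{JT} one vertex is added at a time, and a planar counting argument supplies suitable vertices. That count is not available for $d\geq 3$, so we restore all the missing edges in a single flexing. This is possible when the two initial realizations are close to each other and to a realization that is degenerate in at most one coordinate. We show that such initial realizations can be found.

The paper is organized as follows. Sections~\ref{sec:pre} and \ref{sec:str} collect analytic and combinatorial tools. Section~\ref{sec:pin} proves an independence lemma for frameworks with prescribed vertices, and Section~\ref{sec:stress} proves sufficiency. The flexing arguments are in Section~\ref{sec:fle}, and Section~\ref{sec:mai} completes the proof of Theorem~\ref{thm:MAIN}. Section~\ref{sec:con} discusses algorithms, localization, and the exponents that we do not cover.

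\section{Preliminaries}\label{sec:pre}

For irrational $p$ the length constraints are not polynomial, so we need a substitute for algebraic independence. A set or map is \emph{definable} if it is first-order definable in $(\R,+,\cdot,<,\exp)$ with $p$ as the only parameter. This structure is o-minimal \cite{W}. Hence definable sets have a dimension, and a definable subset of $\R^N$ with empty interior has dimension less than $N$ and measure zero, see \cite{vdD}.

A point of $\R^N$ is \emph{generic} if it lies in no definable set with empty interior. There are countably many definable sets, so almost every point is generic. The coordinates of a generic point are algebraically independent over $\mathbb Q$.

\begin{lemma}\label{lem:gen}
Let $\Phi:\R^N\to\R^M$ be a definable $C^1$ map, let $D\subseteq\R^N$ be definable, and let $c\in\R^M$ be generic.\\
(a) Every generic point of $D$ is an interior point of $D$.\\
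(b) If $x$ is generic and $d\Phi(x)$ is surjective, then $\Phi(x)$ is generic.\\
(c) $D\cap\Phi^{-1}(c)$ is finite if $\dim D\leq M$, and empty if $\dim D<M$.\\
(d) $c$ is a regular value of $\Phi$.
\end{lemma}

\begin{proof}
The boundary of $D$ is definable and has empty interior, which gives (a). If $\Phi(x)$ lies in a definable set $D'$, then $\Phi^{-1}(D')$ is a neighbourhood of $x$ by (a). So $D'$ has an interior point, which gives (b). Part (c) follows from the fibre dimension formula \cite[Chapter 4]{vdD}. Part (d) holds because the set of critical values of a definable $C^1$ map has empty interior \cite{BO}.
\end{proof}

In particular, a definable property holds almost everywhere if and only if it holds at all generic points. Otherwise it fails on a non-empty open set. This applies to global rigidity and to global linkedness. As these properties are invariant under translations, we may also fix a vertex $v_0$ and work with generic points of $L^d$, where
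$$L=\{z\in\R^V: z(v_0)=0\}.$$

Orient the edges arbitrarily. For $z\in\R^V$ and an edge $e$ from $a$ to $b$, put $z_e=z(b)-z(a)$. The coordinate functions of a realization $x$ are denoted by $x^1,\dots,x^d\in\R^V$. For a set $F$ of edges, the \emph{rigidity map}
$$f_F(x)=\Big(\sum_{k=1}^d|x^k_e|^p\Big)_{e\in F}$$
is definable and $C^1$, and it is analytic where all $x^k_e$ are non-zero.

For a multigraph $K$ with a vector $t_e=(t^1_e,\dots,t^d_e)$ on each edge, let $R(K,t)$ be the matrix of the linear map
$$m\mapsto\Big(\sum_{k=1}^d t^k_em^k_e\Big)_{e\in E(K)},\qquad m:V(K)\to\R^d.$$
Write $[\xi]={\rm sgn}(\xi)|\xi|^{p-1}$ and $t(x)^k_e=[x^k_e]$. Then $df_E(x)=pR(G,t(x))$.

\begin{lemma}\label{lem:pow}
Let $h_1,\dots,h_m$ be non-constant affine functions on $\R^N$ with distinct zero sets, and let $Q(x,t_1,\dots,t_m)$ be a non-zero real polynomial. Suppose that $p$ is irrational, or that $p$ is not an integer and $Q$ has degree at most one in each $t_j$. Then $Q(x,[h_1(x)],\dots,[h_m(x)])\neq 0$ for almost every $x$.
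\end{lemma}

\begin{proof}
The function is analytic on each component of the complement of the hyperplanes $h_j=0$, so it suffices to show that it does not vanish identically on a component. Write $Q=\sum_\alpha Q_\alpha(x)t^\alpha$ and put $g_\alpha=Q_\alpha\prod_j[h_j]^{\alpha_j}$. The germs $g_\alpha$ continue analytically along every path in ${\mathbb C}^N$ that avoids the complexified hyperplanes. Continuation along a loop that winds once around the $j$th hyperplane, and not around the others, multiplies $g_\alpha$ by $\exp(2\pi i(p-1)\alpha_j)$. By hypothesis, distinct exponents $\alpha$ occurring in $Q$ give distinct $m$-tuples of multipliers. So the non-zero $g_\alpha$ are linearly independent, and their sum is non-zero.
\end{proof}

\section{Structural properties of highly tree-connected graphs}\label{sec:str}

For a partition $\cP$ of $V$, an edge is \emph{crossing} if its ends lie in different classes. The multigraph $G/\cP$ has the classes as vertices and the crossing edges as edges.

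A multigraph is \emph{sparse} if every non-empty vertex set $X$ induces at most $d(|X|-1)$ edges, and $X$ is \emph{tight} if equality holds. Singletons are tight. We use three standard facts about a sparse multigraph $K$. The union of two intersecting tight sets is tight. Contracting a tight set preserves sparsity. Finally, $K+ab$ is sparse if and only if no tight set contains both $a$ and $b$.

\begin{theorem}\cite{NW1,NW2,T}\label{thm:NW}
A multigraph is sparse if and only if its edge set is the union of $d$ forests. It is $d$-tree-connected if and only if every partition $\cP$ of its vertex set has at least $d(|\cP|-1)$ crossing edges.
\end{theorem}

\begin{lemma}\label{lem:high}
(a) If the sparsity inequality fails for the vertex set of a multigraph, but for no proper subset, then the multigraph is highly $d$-tree-connected.\\
(b) If $G/\cP$ and the subgraphs induced by the classes of $\cP$ are all (highly) $d$-tree-connected, then so is $G$.\\
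(c) The blocks of a highly $d$-tree-connected graph on at least two vertices are 2-connected and highly $d$-tree-connected.
\end{lemma}

\begin{proof}
In (a), every partition $\cP$ with at least two classes has more than $d(|\cP|-1)$ crossing edges, so Theorem~\ref{thm:NW} applies after any edge is deleted. For (b), combine spanning trees of the quotient with spanning trees of the classes. For (c), note that a spanning tree restricts to a spanning tree of each block. In particular, no block is a single edge.
\end{proof}

A \emph{superbrick} of $G$ is a maximal vertex set that induces a highly $d$-tree-connected subgraph. The superbricks form a partition $\cB$ of $V$, see \cite{JJ}.

\begin{lemma}\label{lem:brick}
The multigraph $G/\cB$ is sparse.
\end{lemma}

\begin{proof}
Otherwise take a minimal set of superbricks that violates sparsity. By Lemma~\ref{lem:high}(a) and (b), its union induces a highly $d$-tree-connected graph. This contradicts the maximality of superbricks.
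\end{proof}

A \emph{cluster} of $G$ is the vertex set of a block of $G[B]$, where $B$ is a superbrick with $|B|\geq 2$. By Lemma~\ref{lem:high}(c), condition (c) of Theorem~\ref{thm:MAIN} says that $u$ and $v$ are adjacent or lie in a common cluster.

\section{Frameworks with prescribed vertices}\label{sec:pin}

Call a realization \emph{almost separated} if at least $d-1$ of its coordinate functions are injective. The next lemma lets us control the lengths of the crossing edges by translating the classes, even when one class is in special position. Its proof uses the matroid union expansion of Whiteley \cite{Wh} for non-integer $p$, and reductions of the kind used in \cite{KP} for even $p$.

\begin{lemma}\label{lem:pin}
Suppose that $p$ is not an integer, or that $p\geq 4$ is even and $d=2$. Let $G/\cP$ be sparse, let $W\in\cP$, and let $x_0:W\to\R^d$ be almost separated. Then the rows of $R(G/\cP,t(x))$ are independent for almost every extension $x$ of $x_0$ to $V$.
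\end{lemma}

\begin{proof}
First let $p$ be a non-integer, and assume that $x_0^2,\dots,x_0^d$ are injective. Partition the edges of $G/\cP$ into forests $F_1,\dots,F_d$. If $t_e$ is the $k$th unit vector for all $e\in F_k$, then $R(G/\cP,t)$ has independent rows. So some minor $Q(t)$ that uses all the rows is a non-zero polynomial. Each of its monomials contains exactly one of $t^1_e,\dots,t^d_e$ for every crossing edge $e$. Hence a monomial is determined by its variables $t^k_e$ with $k\geq 2$.

Every crossing edge has an end outside $W$, so almost every extension $x^1$ of $x^1_0$ has $x^1_e\neq 0$ for all crossing edges. For such an $x^1$, the substitution $t^1_e=[x^1_e]$ leaves a non-zero polynomial in the remaining variables. For $k\geq 2$ the $x^k_e$ are non-constant affine functions of the free coordinates. Their zero sets are distinct, since $G$ is simple and $x^k_0$ is injective. Now Lemma~\ref{lem:pow} applies.

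Next let $d=2$ and let $p$ be even. We prove a stronger statement by induction on $|\cP|$. We assume only that $x_0$ is injective. Besides the \emph{ordinary} edges, which form a simple graph, we allow \emph{free} edges. These may be parallel to other edges, and their vectors $t_e$ may be chosen at will. The matrix entries are polynomials in the positions and the free vectors, so if one choice gives independent rows, then almost every choice does. Note that $(\xi_1,\xi_2)\mapsto([\xi_1],[\xi_2])$ permutes the lines through the origin.

The case $|\cP|=1$ is trivial. Otherwise some class $B\neq W$ has degree at most three in $G/\cP$. Indeed, if not, then the edge count forces $W$ to be isolated, and the other classes violate sparsity. Let $e_i=b_ia_i$, with $b_i\in B$, be the edges leaving $B$.

If there are at most two such edges, apply induction to $G-B$, placing its vertices at distinct points. Then place $B$ and choose the free vectors so that the $t_{e_i}$ are linearly independent. This is possible because two ordinary edges with $b_1=b_2$ have $a_1\neq a_2$. The resulting rows are independent.

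Suppose there are three edges. Write $a_i\sim a_j$ if the classes of $a_i$ and $a_j$ lie in a common tight set of $(G/\cP)-B$. This is an equivalence relation, and by the sparsity of $G/\cP$ the three ends are not all equivalent. Call $\{i,j\}$ a \emph{path pair} if $e_i$ and $e_j$ are ordinary and $b_i=b_j$. Call it \emph{blocked} if, in addition, $a_ia_j$ is an ordinary edge.

\smallskip
\noindent\emph{Case 1: some pair with $a_i\not\sim a_j$ is not blocked.}
Let this pair be $\{1,2\}$. Add an edge $e=a_1a_2$ to $G-B$, ordinary if $\{1,2\}$ is a path pair and free otherwise. The quotient is sparse, so by induction almost every choice for $G-B+e$ gives independent rows.

We extend such a choice so that $t_{e_1}$ and $t_{e_2}$ are non-zero multiples of $t_e$, while $t_{e_3}$ is not a multiple of $t_e$. For an ordinary $e_i$ with $i\leq 2$, this requires $b_i$ to lie on a certain line through $x(a_i)$. For a path pair the two lines coincide. The requirement on $e_3$ can be obstructed only if $e_3$ is ordinary, $b_3$ is confined to one of these lines, and $x(a_3)$ lies on the same line. Almost every choice avoids this. If $e$ is free, the reason is that the direction of the line is arbitrary. If $e$ is ordinary, the reason is that $a_1,a_2,a_3$ are then distinct and one of $a_1,a_2$ lies outside $W$.

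Consider a linear dependence among the rows. By the columns of $B$, the coefficient of $e_3$ is zero, and the terms for $e_1$ and $e_2$ add up to a multiple of the row of $e$. Independence for $G-B+e$ now shows that all coefficients vanish.

\smallskip
\noindent\emph{Case 2: every pair with $a_i\not\sim a_j$ is blocked.}
We may assume that $a_1\not\sim a_2$ and $a_1\not\sim a_3$. Then $b_1=b_2=b_3$, and $a_1a_2$ and $a_1a_3$ are distinct ordinary edges. If $a_2\sim a_3$, then adding the class of $a_1$ to a tight set containing the classes of $a_2$ and $a_3$ would give another tight set, a contradiction. So $\{2,3\}$ is blocked as well.

Thus $b_1,a_1,a_2,a_3$ span an ordinary $K_4$ and lie in four different classes. These classes form a tight set that induces no other crossing edge. Merge them to get a partition $\cP'$ with $G/\cP'$ sparse. By induction, $R(G/\cP',t)$ has independent rows for almost every choice. (If $W$ is one of the merged classes, first extend $x_0$ injectively to the new class.) At most one vertex of the $K_4$ is prescribed, so its six rows are also independent for almost every choice, because $K_4$ is minimally rigid in $\ell_p^2$ \cite{KP}.

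Restricting a dependence among all the rows to maps $m$ that are constant on the classes of $\cP'$ shows that it is supported on the $K_4$. Hence it is zero.
\end{proof}

\begin{corollary}\label{cor:ind}
Let $(p,d)$ be as in Lemma~\ref{lem:pin}. If $G/\cP$ is sparse and $x$ is generic, then $R(G/\cP,t(x))$ has independent rows.
\end{corollary}

Translations lie in the kernel of $R(G/\cP,t)$. So its rows remain independent when the $d$ columns of any one class are deleted.

\section{Stresses and the sufficient condition}\label{sec:stress}

We need the following statement for (c)$\to$(a), and again in Section~\ref{sec:fle}.

\begin{theorem}\label{thm:suff}
Let $(p,d)$ be admissible and let $G$ be 2-connected and highly $d$-tree-connected. Then every generic framework $(G,x)$ is globally rigid in $\ell_p^d$.
\end{theorem}

For even $p$ this is part of Theorem~\ref{thm:ST}. So in this section $p$ is irrational, $G=(V,E)$ is as in the theorem, and $n=|V|\geq 3$. We verify the rank condition that Sugiyama and Tanigawa \cite{ST} introduced for even $p$ as an analogue of Connelly's condition \cite{C}. We then give a local version of the tangential contact argument for identifiability (see \cite{CO}) on which their work relies.

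Fix a union $E_0$ of $d$ edge-disjoint spanning trees of $G$. A \emph{stress} of $(G,x)$ is a vector $\omega\in\R^E$ in the left kernel of $R(G,t(x))$.

\begin{lemma}\label{lem:stress}
Let $x\in L^d$ be generic and $1\leq k\leq d$. Then $(G,x)$ has a stress $\omega$ for which the kernel of the bilinear form $\sum_e\omega_e|x^k_e|^{p-2}w_ew'_e$ on $L$ is spanned by $x^k$.
\end{lemma}

\begin{proof}
Let $k=1$. The kernel contains $x^1$ for every stress. Fix an edge $ab$ and let $L_0=\{w\in L:w(a)=w(b)\}$. It suffices to make the form non-degenerate on the hyperplane $L_0$.

For a circulation $\varphi$ of $G$ and $z\in L$, let $D(\varphi,z)$ be the determinant of the form $\sum_e(\varphi_e/z_e)w_ew'_e$ in a fixed basis of $L_0$. We first show that this rational function is non-zero. Since $G$ is 2-connected, its vertices can be numbered from $a$ to $b$ so that every other vertex has both an earlier and a later neighbour \cite{LEC}. Let $z$ increase with the numbering. Direct $ab$ from $b$ to $a$ and all other edges forward. This orientation is strongly connected, so it has a positive circulation $\varphi$. All weights $\varphi_e/z_e$ except that of $ab$ are positive, and $G-ab$ is connected. So the form is positive definite on $L_0$.

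Let $\Delta(t)$ be the minor of $R(G,t)$ with rows $E_0$ and with the columns of $v_0$ deleted. It is a non-zero polynomial. By Cramer's rule there is a vector $\omega(t,\mu)$ in the left kernel of $R(G,t)$, polynomial in $t$ and $\mu\in\R^{E-E_0}$, that equals $\Delta(t)\mu$ on $E-E_0$. When $\Delta(t)\neq0$, every vector in the left kernel has this form. The vector $(\omega_e(t,\mu)t^1_e)_e$ is a circulation, so we may define
$$Q(z,t,\mu)=D\big((\omega_e(t,\mu)t^1_e)_e,\,z\big).$$

Each $G-e$ is $d$-tree-connected. Hence we can choose $t$ with $\Delta(t)\neq 0$ such that every row of $R(G,t)$ depends on the others. Then the left kernel contains a vector $\omega$ with no zero entry. Choose $z$ and a circulation $\varphi$ close to $(\omega_et^1_e)_e$ with $D(\varphi,z)\neq 0$. Let $t'$ be obtained from $t$ by replacing each $t^1_e$ with $\varphi_e/\omega_e$. Then $\Delta(t')\neq 0$, and $\omega$ is in the left kernel of $R(G,t')$. So $\omega=\omega(t',\mu)$ for some $\mu$, and $Q(z,t',\mu)\neq 0$.

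Fix this $\mu$ and clear the denominators of $Q$. Lemma~\ref{lem:pow} gives $Q(x^1,t(x),\mu)\neq 0$ for almost every $x$. As $[x^1_e]/x^1_e=|x^1_e|^{p-2}$, the conclusion of the lemma holds almost everywhere. It is a definable property, so it holds at all generic points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $x\in L^d$ be generic and let $y\in L^d$ be equivalent to $x$. By Corollary~\ref{cor:ind}, the derivative of $f_{E_0}:L^d\to\R^{E_0}$ is invertible at generic points. So $y$ is generic by Lemma~\ref{lem:gen}(b) and (c).

Take a small open box around $y$, with rational corners, on which $f_{E_0}$ is an analytic diffeomorphism. By Lemma~\ref{lem:gen}(a), every $x'$ near $x$ has an equivalent realization $\psi(x')$ in this box. The map $\psi$ is a local analytic diffeomorphism with $\psi(x)=y$ and $f_E\circ\psi=f_E$.

For $z\in L$ put $|z|^p=(|z_e|^p)_{e\in E}$ and $T(z)=\{([z_e]w_e)_{e\in E}:w\in L\}$. The image of $df_E(x)$ is the direct sum of the $(n-1)$-dimensional spaces $T(x^k)$. Since $|x^k|^p\in T(x^k)$, the vectors $|x^k|^p$ form a basis of a $d$-dimensional space $S(x)$.

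\begin{claim}\label{cl:span}
$S(x)=S(y)$.
\end{claim}

\begin{proof}
Fix $k$. Let $x(\lambda)$ be obtained from $x$ by multiplying $x^k$ by $\lambda$, and let $y(\lambda)=\psi(x(\lambda))$ for $\lambda$ near $1$. The image of $df_E(x(\lambda))$ does not depend on $\lambda$, and it equals the image of $df_E(y(\lambda))$. So every stress $\omega$ of $(G,y)$ satisfies $\sum_e\omega_e[y^j_e(\lambda)]w_e=0$ for all $j$ and all $w\in L$. Differentiating at $\lambda=1$ and using Lemma~\ref{lem:stress}, we see that the derivative of $y^j(\lambda)$ is a multiple of $y^j$. Differentiating $f_E(x(\lambda))=f_E(y(\lambda))$ now gives $|x^k|^p\in S(y)$. Both spaces have dimension $d$, so they are equal.
\end{proof}

The claim also applies to the generic points near $x$. By continuity, for all $x'$ near $x$ we have
$$|\psi(x')^j|^p=\sum_k a_{jk}(x')\,|x'^k|^p,$$
where the $a_{jk}$ are smooth and the matrix $(a_{jk}(x))$ is invertible. Differentiating with respect to $x'^k$ shows that $T(x^k)\subseteq T(y^j)+S(x)$ whenever $a_{jk}(x)\neq 0$.

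The space $T(y^j)+S(x)$ has dimension at most $(n-1)+(d-1)$, since both summands contain $|y^j|^p$. If it contained two of the spaces $T(x^k)$, its dimension would be at least $2(n-1)+(d-2)$. This is impossible for $n\geq 3$. So, after permuting the coordinates of $y$, the matrix $(a_{jk}(x))$ is diagonal. It is the identity because $\sum_k|y^k|^p=\sum_k|x^k|^p$.

Thus for each $k$ we have $y^k_e=\varepsilon_ex^k_e$ with $\varepsilon_e=\pm1$. The numbers $x^k(v)$, $v\neq v_0$, are linearly independent over $\mathbb Q$. Summing around a cycle therefore shows that $\varepsilon$ is constant on it. Any two edges lie on a common cycle, so $y^k=\pm x^k$.
\end{proof}

\section{Branch points and flexings}\label{sec:fle}

Let $u,v$ be vertices of a graph $H$. Two realizations of $H$ \emph{disagree} if they are equivalent but give different distances between $u$ and $v$. A realization $x_0$ is a \emph{branch point} for $\{u,v\}$ if every neighbourhood $U$ of $x_0$ contains a non-empty open set, each member of which disagrees with some member of $U$.

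Our key result transfers a branch point from a subgraph to the whole graph. It takes the place of the vertex addition theorem in \cite[Section 4]{JT}.

\begin{theorem}\label{thm:lift}
Let $(p,d)$ be as in Lemma~\ref{lem:pin}. Let $G/\cP$ be sparse and let $u,v\in W\in\cP$. Then every almost separated branch point of $G[W]$ for $\{u,v\}$ extends to a branch point of $G$ for $\{u,v\}$.
\end{theorem}

\begin{proof}
Write a realization of $G$ as $(y,w)$, where $y$ is defined on $W$ and $w$ on $V-W$. Let $x_0$ be the given branch point. By Lemma~\ref{lem:pin} there is an extension $(x_0,w_0)$ at which $R(G/\cP,t)$ has independent rows.

Let $F$ be the set of crossing edges. For $\tau:\cP-\{W\}\to\R^d$, let $w+\tau$ be obtained from $w$ by translating each class $B\neq W$ by $\tau(B)$. Varying $\tau$ flexes $G-F$ and keeps $W$ fixed. Consider the $C^1$ map
$$\Psi(y,y',w,\tau)=f_F(y',w+\tau)-f_F(y,w).$$
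It vanishes at $(x_0,x_0,w_0,0)$. Its derivative with respect to $\tau$ at this point is $pR(G/\cP,t)$ with the columns of $W$ deleted, and so is surjective. The implicit function theorem gives a continuous map $\tau(y,y',w)$, defined near $(x_0,x_0,w_0)$ and zero at that point, for which $\Psi$ vanishes.

Let $U^*$ be a neighbourhood of $(x_0,w_0)$. Choose open neighbourhoods $U$ of $x_0$ and $U'$ of $w_0$ so small that
$$(y,w)\qquad\hbox{and}\qquad (y',\,w+\tau(y,y',w))$$
are defined and lie in $U^*$ for all $y,y'\in U$ and $w\in U'$. These two realizations have the same lengths on $F$ and inside every class other than $W$. So they disagree whenever $y$ and $y'$ do.

There is a non-empty open set $O\subseteq U$ whose members disagree with members of $U$. Hence every member of the open set $O\times U'$ disagrees with a member of $U^*$.
\end{proof}

We now construct branch points in two ways. The first uses a reflection in a single coordinate.

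\begin{lemma}\label{lem:cut}
If a cut vertex $c$ separates $u$ from $v$ in $H$, then $H$ has an almost separated branch point for $\{u,v\}$.
\end{lemma}

\begin{proof}
Let $x_0^1=0$ and let $x_0^2,\dots,x_0^d$ be injective. Given $y$, obtain $y'$ by replacing $y^1(a)$ with $2y^1(c)-y^1(a)$ for every $a$ in the component of $H-c$ that contains $v$. Then $y'$ is equivalent to $y$, and $y'\to x_0$ as $y\to x_0$. Put $\alpha=y^1(u)-y^1(c)$ and $\beta=y^1(v)-y^1(c)$. The $p$th powers of the two $uv$ distances differ by $|\alpha+\beta|^p-|\alpha-\beta|^p$, which is non-zero when $\alpha\beta\neq 0$.
\end{proof}

The second construction uses the closed flexing from Hendrickson's argument \cite{H}. We follow it to a point where the deleted edge is longest, and take one realization on each side of that point.

\begin{lemma}\label{lem:fold}
Let $(p,d)$ be admissible and let $u,v$ be non-adjacent vertices of $H$ such that $H+uv$ is highly $d$-tree-connected. Suppose that $V(H)$ has a partition $\cP$ with $|\cP|\geq 2$ such that each class induces a $d$-tree-connected graph and $H/\cP$ is the union of $d$ edge-disjoint spanning trees. Then $H$ has an almost separated branch point for $\{u,v\}$.
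\end{lemma}

\begin{proof}
By translation invariance we may work in $L^d=\R^N$, where $N=d(|V(H)|-1)$. Choose a vertex $r_B$ in each class $B$, and let $\sigma(x)$ list the vectors $x(a)-x(r_B)$ for $B\in\cP$ and $a\in B-r_B$. Let $F$ be the set of crossing edges. Since $|F|=d(|\cP|-1)$, the map $\Phi=(\sigma,f_F)$ takes values in $\R^N$. Realizations with the same image under $\Phi$ are equivalent. By Corollary~\ref{cor:ind}, $d\Phi$ is invertible at generic points.

Fix $e\in F$ and write $\Phi=(g,f_e)$, where $g:\R^N\to\R^{N-1}$. Let $x$ be generic. By Lemma~\ref{lem:gen}(b) and (d), $g(x)$ is generic and is a regular value of $g$. Its fibre is compact, because $H-e$ is connected by Lemma~\ref{lem:high}(b). So the component $C$ of the fibre that contains $x$ is a closed $C^1$ curve.

By Lemma~\ref{lem:gen}(c), $C$ meets each definable set of dimension at most $N-1$ in finitely many points, and it avoids each definable set of dimension at most $N-2$. This has four consequences.
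\begin{itemize}
\item[(i)] All but countably many points of $C$ are generic.
\item[(ii)] $d\Phi$ is singular at only finitely many points of $C$, so $f_e|_C$ has finitely many critical points.
\item[(iii)] Every point of $C$ is almost separated.
\item[(iv)] If $y\in C$, $J\subseteq V(H)$ has at least three vertices, and $A\neq I$ is a signed permutation matrix, then $A$ does not fix all the vectors $y(a)-y(b)$ with $a,b\in J$.
\end{itemize}
For (iii) and (iv), note that the excluded realizations form a finite union of rational subspaces of codimension at least two.

Let $x_0$ maximize $f_e$ on $C$. It is almost separated by (iii). By (ii), $f_e$ is strictly monotone on a short arc on either side of $x_0$. Using (i), we find sequences $y_i,y_i'\to x_0$ on $C$ such that $y_i$ is generic, $y_i\neq y_i'$ and $f_e(y_i)=f_e(y'_i)$. Then $\Phi(y_i)=\Phi(y'_i)$, so $y_i$ and $y_i'$ are equivalent realizations of $H$.

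\begin{claim}
The realizations $y_i$ and $y_i'$ disagree for all large $i$.
\end{claim}

\begin{proof}
Otherwise, after passing to a subsequence, they are equivalent realizations of $H+uv$. Let $J$ be the vertex set of a block of $H+uv$. Up to translation, the restriction of $y_i$ to $J$ is generic. By Lemma~\ref{lem:high}(c) and Theorem~\ref{thm:suff}, there is a signed permutation matrix $A_J$ with
$$y'_i(a)-y'_i(b)=A_J\big(y_i(a)-y_i(b)\big)\qquad(a,b\in J).$$
Passing to a further subsequence, we may assume that the matrices $A_J$ do not depend on $i$. In the limit, (iv) gives $A_J=I$ for every block. So $y_i'-y_i$ is constant on each block, and hence on $V(H)$. It vanishes at $v_0$, which contradicts $y_i\neq y_i'$.
\end{proof}

Let $U$ be an open box around $x_0$ with rational corners. The members of $U$ that disagree with some member of $U$ form a definable set. It contains the generic point $y_i$ for large $i$, so it has non-empty interior by Lemma~\ref{lem:gen}(a). Thus $x_0$ is a branch point.
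\end{proof}

\section{Globally linked pairs in $\ell_p^d$}\label{sec:mai}

Theorem~\ref{thm:suff} gives (c)$\to$(a) in Theorem~\ref{thm:MAIN}, since the restriction of a generic realization to a subgraph is generic. The next statement gives (b)$\to$(c) and completes the proof.

\begin{theorem}\label{thm:main}
Let $(p,d)$ be admissible, and let $u,v$ be non-adjacent vertices of $G$ that lie in no common cluster. Then there is a non-empty open set of realizations $x$ such that $\{u,v\}$ is not globally linked in $(G,x)$.
\end{theorem}

\begin{proof}
Let $\cB$ be the superbrick partition of $G$, and let $B_u$ and $B_v$ be the superbricks containing $u$ and $v$. By Lemma~\ref{lem:brick}, $G/\cB$ is sparse.

First suppose that $B_u=B_v$. No block of $G[B_u]$ contains both $u$ and $v$, so a cut vertex of $G[B_u]$ separates them. Lemma~\ref{lem:cut} and Theorem~\ref{thm:lift}, with $\cP=\cB$ and $W=B_u$, give a branch point of $G$. This yields the required open set.

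Next suppose that $B_u\neq B_v$ and that no tight set of $G/\cB$ contains both. Then $(G+uv)/\cB$ is sparse. Let $x$ be generic. By Corollary~\ref{cor:ind}, small translations of the superbricks realize every sufficiently small change of the lengths of the crossing edges of $G+uv$. In particular, we can change the $uv$ distance while preserving all edge lengths of $G$. So the pair is not globally linked in $(G,x)$, and Lemma~\ref{lem:gen}(a) gives the open set.

Finally, suppose that $B_u\neq B_v$ and that some tight set contains both. Let $X\subseteq\cB$ be a minimal such set, let $W$ be the union of its members, and put $H=G[W]$. By Theorem~\ref{thm:NW}, $H/X$ is the union of $d$ edge-disjoint spanning trees. In $(H+uv)/X$ the sparsity inequality fails for $X$ and, by minimality, for no proper subset. So $H+uv$ is highly $d$-tree-connected by Lemma~\ref{lem:high}(a) and (b). Lemma~\ref{lem:fold} gives an almost separated branch point of $H$.

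Put $\cP=(\cB-X)\cup\{W\}$. Since $X$ is tight, $G/\cP$ is sparse. By Theorem~\ref{thm:lift} the branch point extends to $G$, which completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:con}

\subsection{Algorithms}

The superbricks of a graph can be computed in polynomial time \cite{JJ}, and a block decomposition then gives the clusters. So for admissible $(p,d)$ all globally linked pairs can be listed in polynomial time, even when $d$ is part of the input. The answer does not depend on $p$.

\subsection{Uniquely localizable vertices}

Let $P\subseteq V$ be a set of anchors. As in \cite{JJS}, call $v\in V-P$ \emph{uniquely localizable} if, for almost every $x$, each equivalent realization that coincides with $x$ on $P$ also coincides with it at $v$. The case of the Euclidean plane is settled in \cite{JT}.

Let $G^+$ be obtained from $G$ by adding a set $Z$ of $2d+1$ new vertices and all missing edges within $P\cup Z$. The complete graph on $P\cup Z$ is $2d$-edge-connected, so it is highly $d$-tree-connected by Theorem~\ref{thm:NW}. Hence it lies in a unique cluster $K$ of $G^+$.

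\begin{theorem}
Let $(p,d)$ be admissible. A vertex $v\in V-P$ is uniquely localizable in $\ell_p^d$ if and only if $v\in K$.
\end{theorem}

\begin{proof}
Suppose that $v\in K$, and let $x$ be a generic realization of $G^+$. A realization of $G$ that is equivalent to $x|_V$ and coincides with it on $P$ extends, by $x|_Z$, to a realization of $G^+$ equivalent to $x$. By Theorem~\ref{thm:suff}, the two differ on $K$ by an isometry. This isometry fixes the affinely spanning set $x(Z)$, so it is the identity.

Suppose that $v\notin K$, and take $z\in Z$. Then $z$ is not adjacent to $v$ and lies in no cluster other than $K$. By Theorem~\ref{thm:main}, all $x$ in some non-empty open set have an equivalent realization $y$ of $G^+$ with a different $vz$ distance. For generic $x$, Theorem~\ref{thm:suff} lets us apply an isometry to $y$ so that it coincides with $x$ on $P\cup Z$. Then $y(v)\neq x(v)$. So $v$ is not uniquely localizable.
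\end{proof}

\subsection{Other exponents}

We have not proved Theorem~\ref{thm:MAIN} for rational $p$, apart from even $p\geq 4$ in the plane. For non-integer $p$, irrationality was needed only in Lemma~\ref{lem:stress}, where the polynomial is not multilinear in $t$. Our proof therefore gives Theorem~\ref{thm:MAIN} for every non-integer $p$ and every $d$ for which the conclusion of Theorem~\ref{thm:suff} holds. For integer $p$ and $d\geq 3$ one would also need Lemma~\ref{lem:pin}, which contains the conjecture of Kitson and Power for that exponent.

\end{document}
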